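\documentclass[aps,prd,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Mp}{M_{\rm P}}

\begin{document}

\title{The onset of Weyl invariant inflation as a Lam\'e problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve for the scalar perturbations of Weyl invariant $R^2$ inflation through the period of kination that precedes it, for any number of $O(\mathcal N)$ scalars and with no sudden matching. To leading order in slow roll, the usual spectrum is multiplied by $wT_\perp+(1-w)T_\parallel$, where $w$ is the fraction of the kinetic energy left in the flat directions at the end of kination. Weyl symmetry fixes the field space curvature at the value for which the modes transverse to the trajectory obey a solvable Lam\'e equation. This yields $T_\perp$ in closed form, while $T_\parallel$ follows from an everywhere convergent series. In the kination vacuum the large scale spectrum falls as $k^2$, not as the $k^3$ found previously, and its oscillations decay as $k^{-3}$. If the inflaton starts near its conformal point, the shape of the cutoff is tied to the tensor-to-scalar ratio by $r=12(1-w)(1-n_s)^2/(2-w)^2$.
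\end{abstract}

\maketitle

\section{Introduction}

Inflation~\cite{Starobinsky,Guth} erases most traces of the state from which it started. If it did not last much longer than necessary, some of them survive on the largest observable scales, and they can be used to test the symmetries of the underlying theory.

An attractive candidate is Weyl symmetry. Barnaveli, Lucat and Prokopec~\cite{BLP} gauged it with the torsion trace and obtained an inflaton $\psi$ and a flat direction $\chi$ on a hyperbolic field space. Their model has two predictions. The first is that $n_s$ and $r$ lie close to the Starobinsky values. The second is that an excited $\chi$ drives a stage of kination, which suppresses the lowest CMB multipoles. They estimated the suppression by sudden matching and found a $k^3$ tail. The turning of the trajectory and the $O(\mathcal N)$ Goldstone modes were left open.

The first prediction has since been sharpened in closely related theories~\cite{Ghilencea,FHNR}, fitted to data~\cite{Cecchini}, and extended to more general Einstein--Cartan actions~\cite{GT,Gialamas}. These studies concern the inflationary attractor, on which the kinetic energy of $\chi$ is absent or has already decayed. The spectrum left by kination, on the other hand, has been studied mostly for one field, either numerically and by scattering methods~\cite{Destri,Lello}, or by joining separate epochs~\cite{Contaldi,Cicoli,Tsimpis}. Dineen and Handley~\cite{Dineen} showed that the outcome of joining depends on the matching conditions, and proposed a smooth semianalytic model in its place. We know of no closed form spectrum for the actual transition from kination to inflation.

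In this paper we treat that transition in the full multi-field model. Our main result is
\begin{equation}
\Delta_s^2(k)=\Delta_f^2\,\big[\,wT_\perp(\kappa)+(1-w)T_\parallel(\kappa)\big]\big[1+{\cal O}(\xi)\big],
\qquad
T_\perp=\frac{\kappa^3\,(\kappa^3-\cos\Omega)}{\kappa^6-1}\,.
\label{main}
\end{equation}
Here $\Delta_f^2$ is the slow roll amplitude at the end of kination and $\xi\ll1$ is the non-minimal coupling. The variable $\kappa=k/k_c$ is the momentum in units of $k_c=a_{\rm eq}H_I$, where $a_{\rm eq}$ marks the equality of kinetic and potential energy and $H_I$ is the inflationary Hubble rate. The phase $\Omega(\kappa)$ is the elliptic integral~(\ref{Omega}), and $T_\parallel$ is given in~(\ref{Tpar}). The transverse term has no counterpart in single field models. It dominates on the largest scales, and it changes the exponent of the cutoff.

Several ingredients are known. The tachyonic mass induced by a negative field space curvature underlies geometrical destabilization~\cite{RT}, and its effect on the tilt of axions in a kinetic epoch was found in Ref.~\cite{CEW}. The solution of the Lam\'e equation goes back to Hermite~\cite{WW}. It was applied to a free scalar in a universe with radiation, spatial curvature and vacuum energy in Refs.~\cite{Sarangi,Tracking}. Kination spoils that solution for a free scalar. Our observation is that the field space curvature of the Weyl invariant theory restores it.

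The model is recalled in section~\ref{sec:model}. Section~\ref{sec:dyn} reduces the spectrum to two transfer functions, which are computed in section~\ref{sec:res}. Section~\ref{sec:ext} allows for radiation, spatial curvature and other field geometries. The Appendix contains the large momentum expansion.

\section{Weyl invariant gravity with torsion}
\label{sec:model}

We start from the action of Ref.~\cite{BLP},
\begin{equation}
S=\int\dd^4x\sqrt{-g}\Big[\alpha R^2+\frac\xi2\phi^2R-\lambda\phi^4-\frac12\nabla_\mu\phi^I\nabla^\mu\phi^I\Big],
\qquad \phi^2=\phi^I\phi^I,\quad I=1,\dots,\mathcal N .
\end{equation}
Both $R$ and $\nabla_\mu\phi^I=(\partial_\mu+{\cal T}_\mu)\phi^I$ contain the torsion trace ${\cal T}_\mu=\partial_\mu\phi^0$, and $\phi^0$ is varied as an independent field.\footnote{If ${\cal T}_\mu$ is varied as an unconstrained vector, $\chi$ is removed from the spectrum~\cite{Ghilencea}. The field space is then the slice $\chi={\rm const.}$, which has the same curvature. For $\mathcal N\ge2$, Eq.~(\ref{main}) still applies, with the Goldstone modes as the only flat directions.} In the gauge $\phi^0=0$ this is the scale invariant theory of Refs.~\cite{RV,FHNR,Cecchini}, and the momentum of $\chi$ is its dilatation charge. In the gauge $4\alpha R+\xi\phi^2=\Mp^2$ the action becomes~\cite{BLP}
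\begin{align}
S&=\Mp^2\int\dd^4x\sqrt{-g}\Big[\frac12\mathring R-3\gamma_{AB}\,\partial_\mu\varphi^A\partial^\mu\varphi^B-3H_I^2U(\psi)\Big],
\label{SE}\\
\gamma_{AB}\,\dd\varphi^A\dd\varphi^B&=\dd\psi^2+\cosh^2\!\psi\,\dd\chi^2+\sinh^2\!\psi\,\dd\vec n^{\,2},\\
U&=(1-6\xi\sinh^2\!\psi)^2+576\,\alpha\lambda\sinh^4\!\psi ,
\end{align}
where $\mathring R$ is the metric Ricci scalar, $H_I^2=\Mp^2/(48\alpha)$ and $\phi^I=\sqrt6\Mp\,n^I\sinh\psi$ with $\vec n^{\,2}=1$. The conformal point is $\psi=0$. As in Ref.~\cite{BLP}, we take $0<\xi\ll1$ and $16\alpha\lambda\ll\xi^2$, so that inflation ends. Then $U=1-12\xi\sinh^2\psi+{\cal O}(\xi^2)$.

The metric $\gamma_{AB}$ describes the unit hyperboloid $X\cdot X\equiv-X^+X^-+X^IX^I=-1$, with
\begin{equation}
X^\pm=e^{\pm\chi}\cosh\psi,\qquad X^I=n^I\sinh\psi .
\end{equation}
For $U=1$ the scalar equations read $\Box X=(\partial X\cdot\partial X)X$, and the trace of Einstein's equations gives $\mathring R=6\,\partial X\cdot\partial X+12H_I^2$. Eliminating $\partial X\cdot\partial X$, we find
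\begin{equation}
\Big(\Box-\frac16\mathring R+2H_I^2\Big)X=0 .
\label{conformal}
\end{equation}
Every embedding coordinate thus obeys the linear equation of a conformally coupled scalar. (A related linearization is known in the Higgs--$R^2$ model~\cite{EMV}.) The factor $1/6$ comes from the curvature radius $\sqrt6\Mp$, which Weyl symmetry fixes. This is the reason why the transition can be solved.

\section{Inflationary dynamics}
\label{sec:dyn}

We work on a spatially flat background and set $H_I=1$. Norms and the covariant derivative $D_t$ refer to $\gamma_{AB}$. The background equations are
\begin{equation}
D_t\dot\varphi+3H\dot\varphi+\tfrac12\nabla U=0,\qquad H^2=U+|\dot\varphi|^2,\qquad \dot H=-3|\dot\varphi|^2 .
\label{bg}
\end{equation}
We specify the fields and their velocities at an early time, deep in kination, and expand in $\xi$ with these data held fixed.

At zeroth order $\varphi$ moves along a geodesic with speed $|\dot\varphi|\propto a^{-3}$. Choosing $a_{\rm eq}=1$, so that $k=\kappa$, we have
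\begin{equation}
a^3=\sinh3t,\qquad |\dot\varphi|=a^{-3},\qquad s=-\tfrac13\,{\rm arcsinh}(a^{-3}),
\label{sol}
\end{equation}
where $s$ is the arc length. The field comes to rest at $s=0$, at a value $\psi_f$ that we assume to be positive. We define
\begin{equation}
w=1-\Big(\frac{\dd\psi}{\dd s}\Big)^2_{s=0},
\label{w}
\end{equation}
which is the final fraction of the kinetic energy carried by $\chi$ and $\vec n$.

The slope of $U$ then takes over. In terms of the number of e-foldings, $\dd\psi/\dd N\simeq-U_{,\psi}/6U\simeq2\xi\sinh2\psi$, so that $\epsilon\simeq12\xi^2\sinh^22\psi$. To leading order this gives the known slow roll predictions~\cite{Ghilencea,FHNR},
\begin{equation}
N_{\rm tot}=\frac{\ln\coth\psi_f}{4\xi},\qquad 1-n_s=8\xi\cosh2\psi_f,\qquad r=192\,\xi^2\sinh^22\psi_f ,
\label{SR}
\end{equation}
and the amplitude $\Delta_f^2=H_I^2/(8\pi^2\epsilon_f\Mp^2)$. Our expansion therefore keeps $\xi N_{\rm tot}$ fixed. Since $|U_{,\psi}|$ and $|U_{,\psi\psi}|$ are at most $3(1-n_s)$ at $\psi_f$, it is the usual slow roll expansion in $1-n_s$. No expansion is made in the kinetic energy.

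Consider in particular the initial state of Ref.~\cite{BLP}, in which all the kinetic energy is in $\chi$, at $\psi=\psi_i$ and $a=a_i\ll1$. Along a geodesic $\dd^2X/\dd s^2=X$, and $\cosh^2\!\psi\,\dd\chi/\dd s$ is conserved. Hence $\sinh\psi=\sinh\psi_i\cosh(s-s_i)$, and
\begin{equation}
\sinh\psi_f\simeq\frac{\sinh\psi_i}{2^{2/3}a_i},\qquad w=\frac{\cosh^2\psi_i}{\cosh^2\psi_f}.
\label{release}
\end{equation}
Kination thus drives the inflaton away from the conformal point. In fact $\psi_f$ cannot be small if the cutoff is to be visible: for $N_{\rm tot}\lesssim65$ and $1-n_s\lesssim0.04$, Eq.~(\ref{SR}) requires $\tanh\psi_f\gtrsim0.27$.

We now turn to the perturbations. In the spatially flat gauge the field fluctuations $Q^A$ obey~\cite{SS}
\begin{equation}
D_t^2Q+3HD_tQ+\Big(\frac{\kappa^2}{a^2}+{\cal M}\Big)Q=0 ,
\label{Qeq}
\end{equation}
where ${\cal M}=\frac12\nabla\nabla U-|\dot\varphi|^2+\dot\varphi\otimes\dot\varphi-6a^{-3}D_t(a^3\dot\varphi\otimes\dot\varphi/H)$. The two middle terms are due to the field space curvature. With the help of~(\ref{bg}),
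\begin{equation}
{\cal M}=-|\dot\varphi|^2+\Big(1+\frac{18U}{H^2}\Big)\dot\varphi\otimes\dot\varphi+\frac12\nabla\nabla U+\frac3H\big(\nabla U\otimes\dot\varphi+\dot\varphi\otimes\nabla U\big).
\label{M}
\end{equation}
This matrix is polynomial in $\dot\varphi$. In a parallel transported frame, Eq.~(\ref{Qeq}) is therefore regular in $\xi$ even while the velocity turns from the geodesic into the $\psi$ direction.

At $\xi=0$ the matrix is diagonal. There is one longitudinal mode with $m^2=18/(1+a^6)$, and there are $\mathcal N$ transverse modes with $m^2=-a^{-6}$. Let $x=a^2$, and let a prime denote a derivative with respect to conformal time $\tau$. Then
\begin{equation}
x'^2=4(1+x^3),\qquad 0<\tau<\tau_\infty=\frac{\Gamma(1/3)\Gamma(7/6)}{\sqrt\pi}\simeq1.4022 ,
\label{x}
\end{equation}
and $a''/a=2x-x^{-2}$. The canonical variables $v=\sqrt6\Mp aQ$ satisfy $v''+(\kappa^2-{\cal V})v=0$ with ${\cal V}=a''/a-a^2m^2$, that is,
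\begin{equation}
{\cal V}_\perp=2x,\qquad {\cal V}_\parallel=2x-\frac1{x^2}-\frac{18x}{1+x^3}.
\label{V}
\end{equation}
The singular term has cancelled in ${\cal V}_\perp$, in agreement with~(\ref{conformal}). By~(\ref{x}), $x=\wp(\tau_\infty-\tau)$ is the Weierstrass function with $g_2=0$ and $g_3=-4$. The transverse equation is thus Lam\'e's equation of degree one.

For the state we take the vacuum of kination. Its modes are uncorrelated and behave for $\tau\to0$ as
\begin{equation}
v_\perp\simeq\frac{e^{-i\kappa\tau}}{\sqrt{2\kappa}},\qquad v_\parallel\simeq\frac{\sqrt{\pi\tau}}2\,e^{-i\pi/4}H_0^{(2)}(\kappa\tau).
\label{vac}
\end{equation}
These are the positive frequency modes of pure kination, as in Ref.~\cite{Contaldi}. Any other homogeneous and isotropic Gaussian state that introduces no scale has $\kappa$-independent occupation numbers, and so an infinite energy density. The solutions selected by~(\ref{vac}) provide the initial data for~(\ref{Qeq}). They also define the transfer functions,
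\begin{equation}
T_{\perp,\parallel}(\kappa)=\lim_{\tau\to\tau_\infty}2\kappa^3\,|v_{\perp,\parallel}/a|^2 ,
\end{equation}
which would equal one in de Sitter space.

It remains to restore $\xi$, at fixed $\kappa$. At late times the zeroth order $Q$ tends to a constant $Q_\infty$, up to ${\cal O}(a^{-2})$. The retarded Green function of $\partial_t^2+3\partial_t$ is bounded, so exponentially decaying sources of order $\xi$ produce bounded corrections of order $\xi$. The only sources of this order that do not decay are $\frac12\nabla U$ in~(\ref{bg}) and $\frac12\nabla\nabla U\,Q_\infty$ in~(\ref{Qeq}). The latter does not mix $Q^\psi$ with the other components, because $U$ depends on $\psi$ alone and the $\psi$ lines are geodesics. For $1\ll t\le t_1\equiv\ln(1/\xi)$ we obtain
\begin{align}
\dot\psi&=-\tfrac16U_{,\psi}\big[1-\tfrac16U_{,\psi\psi}\,t+{\cal O}(\xi)\big]+{\cal O}(a^{-3}),\nonumber\\
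Q^\psi&=Q^\psi_\infty\big[1-\tfrac16U_{,\psi\psi}\,t\big]+{\cal O}(\xi)+{\cal O}(a^{-2}),
\end{align}
with the derivatives of $U$ taken at $\psi_f$. The next secular terms are of relative order $\xi^2t^2\ll\xi$.

At $t_1$ we have $a^{-3}\sim\xi^3$, so the velocity points along $\psi$ up to an angle ${\cal O}(\xi^2)$. The secular terms cancel in the curvature perturbation,
\begin{equation}
{\cal R}=H\frac{\dot\varphi\cdot Q}{|\dot\varphi|^2}=-\frac{6\,Q^\psi_\infty}{U_{,\psi}}+\dots,
\end{equation}
and both the omitted terms and $\dot{\cal R}$ are smaller than the leading term by a factor ${\cal O}(\xi)$. Afterwards, all couplings of $Q^\psi$ to the other components are proportional to $\dot\chi$ or $\dot{\vec n}$, which keep decaying as $a^{-3}$ because their momenta are conserved. Hence ${\cal R}$ obeys the single field equation. The mode is far outside the Hubble radius, so ${\cal R}$ is conserved to the same accuracy.

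Finally, by~(\ref{w}), the squared projections of the unit vector along $\psi$ onto the longitudinal and transverse directions are $1-w$ and $w$. Adding the variances of the independent modes gives the first formula in~(\ref{main}), for every $\mathcal N$. As $\kappa^{n_s-1}=1+{\cal O}(\xi)$, one may replace $\Delta_f^2$ there by the usual power law.

\section{Results}
\label{sec:res}

\subsection{The transverse modes}

Following Hermite, we look for solutions $v=\sqrt F\,e^{\mp i\Phi(\tau)}$ with $\Phi'=W/F$ and constant $W$. They solve the mode equation if
\begin{equation}
W^2=\tfrac12FF''-\tfrac14F'^2-({\cal V}-\kappa^2)F^2 .
\label{Ermakov}
\end{equation}
Take $F=x+\kappa^2$ and use $x''=6x^2$. The right hand side becomes
\begin{equation}
3x^2(x+\kappa^2)-(1+x^3)-(2x-\kappa^2)(x+\kappa^2)^2=\kappa^6-1,
\end{equation}
which is indeed constant. Thus $W=\sqrt{\kappa^6-1}$. Setting $\Phi(0)=0$ and noting that $x(0)=0$ and $x'(0)=2$, the solution that obeys~(\ref{vac}) is
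\begin{equation}
v_\perp=\sqrt{\frac{x+\kappa^2}{2\kappa^3}}\Big[\cos\Phi(\tau)-(1+i\kappa^3)\frac{\sin\Phi(\tau)}W\Big].
\label{vperp}
\end{equation}
It is even in $W$, so it holds for all $\kappa>0$. Letting $x\to\infty$, we get
\begin{equation}
T_\perp=1-\frac{\sin2\Phi}W+\frac{2\sin^2\Phi}{W^2},\qquad 2\Phi=W\!\int_0^\infty\!\frac{\dd x}{(x+\kappa^2)\sqrt{1+x^3}}\,.
\label{Tperp}
\end{equation}
Since $1+W^2=\kappa^6$, this is the second formula in~(\ref{main}), with $\Omega=2\Phi-\arctan W$.

The phase can be simplified. With $E=\kappa^2$ and $y=\sqrt{1+x^3}$, differentiation shows that
\begin{equation}
W\frac\partial{\partial E}\frac W{(x+E)y}+\frac\partial{\partial x}\frac y{x+E}=\frac{x+E}{2y}.
\end{equation}
We integrate this over $0<x<\Lambda$ and use $\int_0^\Lambda x\,\dd x/2y=\sqrt\Lambda-b+o(1)$, where
\begin{equation}
b=\frac{\Gamma(2/3)\Gamma(5/6)}{\sqrt\pi}=\frac{2\pi}{3\sqrt3\,\tau_\infty}\simeq0.8624 .
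\end{equation}
The result is $W\,\dd(2\Phi)/\dd E=\tau_\infty E-b+1/E$. Also $W\,\dd(\arctan W)/\dd E=3/(2E)$, and $\Omega$ vanishes at $E=1$. Therefore
\begin{equation}
\Omega(\kappa)=\int_1^{\kappa^2}\Big(\tau_\infty E-b-\frac1{2E}\Big)\frac{\dd E}{\sqrt{E^3-1}}\,.
\label{Omega}
\end{equation}
For $\kappa>1$, termwise integration gives
\begin{equation}
\Omega=2\tau_\infty\kappa\;{}_2F_1\big(\tfrac12,-\tfrac16;\tfrac56;\kappa^{-6}\big)+\frac{2b}\kappa\;{}_2F_1\big(\tfrac12,\tfrac16;\tfrac76;\kappa^{-6}\big)+\frac13\arcsin\kappa^{-3}-\frac{3\pi}2 .
\end{equation}
For $\kappa<1$ the phase is imaginary, $\cos\Omega=\cosh\tilde\Omega$, with
\begin{equation}
\tilde\Omega=\frac13\,{\rm arccosh}\,\kappa^{-3}-b\kappa^2\;{}_2F_1\big(\tfrac12,\tfrac13;\tfrac43;\kappa^6\big)+\frac{\tau_\infty\kappa^4}2\;{}_2F_1\big(\tfrac12,\tfrac23;\tfrac53;\kappa^6\big).
\end{equation}
The constant term cancels here because $\int_0^1\dd E/\sqrt{1-E^3}=\tau_\infty$ and $\int_0^1E\,\dd E/\sqrt{1-E^3}=b$.

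The limiting forms are
\begin{equation}
T_\perp=\frac{\kappa^2}{2^{2/3}}+{\cal O}(\kappa^4)\quad(\kappa\ll1),\qquad
T_\perp=1+\frac{\sin2\kappa\tau_\infty}{\kappa^3}+{\cal O}(\kappa^{-4})\quad(\kappa\gg1).
\label{limperp}
\end{equation}
The point $\kappa=1$ is regular, with $T_\perp(1)=\frac12+\frac29(\tau_\infty-b-\frac12)^2\simeq0.5004$. So $k_c$ is very nearly the scale at which half of the transverse power is lost. For all $\kappa>1$ the oscillations stay between the envelopes $\kappa^3/(\kappa^3\pm1)$.

The solution also shows where the oscillations come from. For $\kappa>1$, the normalized mode $\sqrt{F/2W}\,e^{-i\Phi(\tau)}$ passes through the whole transition without acquiring a negative frequency part. Its transfer function is $(1-\kappa^{-6})^{-1/2}$, which is monotonic. The transition itself is therefore reflectionless. The ringing in~(\ref{limperp}) arises only because the kination vacuum differs from this mode at $\tau=0$.

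\subsection{The longitudinal mode}

One checks from~(\ref{x}) that ${\cal V}_\parallel=z''/z$, where $z^2=x/(1+x^3)$. The solution that decays at late times is $zf$, with $(z^2f')'=-\kappa^2z^2f$ and $f(\tau_\infty)=1$. Iterating this equation gives
\begin{equation}
f=\sum_{n\ge0}(-\kappa^2)^nf_n,\qquad f_0=1,\qquad f_{n+1}(\tau)=\int_\tau^{\tau_\infty}\!\dd\sigma\,z^2(\sigma)f_n(\sigma)\int_\tau^\sigma\frac{\dd\sigma'}{z^2(\sigma')}.
\label{series}
\end{equation}
The ratio $z^2/[\tau(\tau_\infty-\tau)^4]$ is continuous and positive on $[0,\tau_\infty]$. The kernel in~(\ref{series}) is thus bounded by $C\sigma\ln(\sigma/\tau)$ for some constant $C$. The series is then dominated term by term by that of the solution of $g''+g'/\tau=C\kappa^2g$ with $g(\tau_\infty)=1$ and $g'(\tau_\infty)=0$, which is entire in $\kappa^2$. Hence it converges for all $\kappa$.

For $\tau\to0$ we have $z^2\simeq2\tau$, and $f=A+B\ln\tau+o(1)$. The coefficients are entire in $\kappa^2$, with
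\begin{equation}
A=1+{\cal O}(\kappa^2),\qquad B=\frac{\kappa^2}2\int_0^{\tau_\infty}z^2f\,\dd\tau=\frac{b\kappa^2}6+{\cal O}(\kappa^4).
\end{equation}
Now evaluate the constant Wronskian $v_\parallel'\,zf-v_\parallel\,(zf)'$ at both ends. At late times $zf\simeq a^{-2}$ and $a'\simeq a^2$, so it equals $3\lim v_\parallel/a$. At early times, Eq.~(\ref{vac}) gives $-\sqrt{\pi/2}\,e^{-i\pi/4}[B+(2i/\pi)(A-B\ell)]$, where $\ell=\ln(\kappa/2)+\gamma_E$. It follows that
\begin{equation}
T_\parallel=\frac{4\kappa^3}{9\pi}\Big[(A-B\ell)^2+\frac{\pi^2}4B^2\Big].
\label{Tpar}
\end{equation}
The limiting forms, of which the second is derived in the Appendix, are
\begin{equation}
T_\parallel=\frac{4\kappa^3}{9\pi}+{\cal O}(\kappa^5\ln\kappa),\qquad
T_\parallel=1-\frac{63\pi}{32}\,\frac{\sin2\kappa\tau_\infty}{\kappa^3}+{\cal O}(\kappa^{-4}).
\label{limpar}
\end{equation}
The $k^3$ law of Ref.~\cite{BLP} is thus correct for this mode alone.

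\subsection{Model predictions}

Combining the two contributions, we arrive at three predictions.

\begin{enumerate}
\item[1)] On the largest scales,
\begin{equation}
\Delta_s^2\simeq2^{-2/3}\,w\,\Delta_f^2\,(k/k_c)^2 .
\end{equation}
The local spectral index tends to 3 rather than 4. The transverse term exceeds the longitudinal one by a factor that approaches $4.45\,w/[(1-w)\kappa]$.

\item[2)] On small scales,
\begin{equation}
wT_\perp+(1-w)T_\parallel=1+\Big[w-\frac{63\pi}{32}(1-w)\Big]\frac{\sin2\kappa\tau_\infty}{\kappa^3}+{\cal O}(\kappa^{-4}).
\end{equation}
The jump in ${\cal V}$ introduced by sudden matching would instead give a $\kappa^{-2}$ decay. The period is $\Delta k=\pi k_c/\tau_\infty$. Matching at the onset of acceleration, where $aH=2^{-1/3}\sqrt3\,k_c$, gives a period $\pi aH$, which is too long by a factor $1.93$.

\item[3)] If the inflaton starts near the conformal point, $\psi_i\ll1$, the weight $w$ is not a free parameter. Equations~(\ref{SR}) and~(\ref{release}) give $w=1/\cosh^2\psi_f$ and $r=3(1-n_s)^2\tanh^22\psi_f$. At leading order, therefore,
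\begin{equation}
w=1-e^{-8\xi N_{\rm tot}},\qquad r=\frac{12\,(1-w)}{(2-w)^2}\,(1-n_s)^2 .
\label{consistency}
\end{equation}
Evaluating $n_s$ and $r$ a few e-foldings later, at the CMB pivot, changes this only at the next order. For larger $\psi_i$, both equalities become lower bounds, on $w$ and on $r$ respectively.
\end{enumerate}

The weight $w$ is of first order in $\xi N_{\rm tot}$, whereas $n_s$ and $r$ depart from the Starobinsky values only at second order. For example, take $\xi=1.5\times10^{-3}$, a value used in Ref.~\cite{BLP}, and $N_{\rm tot}=60$. Then $1-n_s$ and $r$ shift by about $4\%$, while $w\simeq0.51$. With four e-foldings of kination, this corresponds to $\psi_i\simeq0.03$. Without kination, the same $\psi_i$ would have led to about 600 e-foldings of inflation.

\section{Radiation, curvature and other field geometries}
\label{sec:ext}

The transverse solution survives the addition of radiation and spatial curvature. Radiation does not contribute to the trace of Einstein's equations, so~(\ref{conformal}) is unchanged. Let $H^2=1-K/a^2+\rho/a^4+1/a^6$, and assume that there is no recollapse. Then
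\begin{equation}
x'^2=4(x^3-Kx^2+\rho x+1),\qquad v_\perp''+(p^2-2x)v_\perp=0,\qquad p^2=\kappa^2+K,
\end{equation}
where $\kappa^2$ is the eigenvalue of minus the spatial Laplacian. The function $F=x+\kappa^2$ again solves~(\ref{Ermakov}), now with ${\cal V}=2x-K$ and $W^2=\kappa^6+K\kappa^4+\rho\kappa^2-1$. The mode that starts as $e^{-ip\tau}/\sqrt{2p}$ is given by~(\ref{vperp}) with $\kappa^3$ replaced by $p\kappa^2$. Its late time spectrum is
\begin{equation}
\lim2p\kappa^2|v_\perp/a|^2=1-\frac{\sin2\Phi}W+(2-\rho\kappa^2)\frac{\sin^2\Phi}{W^2},\qquad \Phi=W\!\int_0^{\tau_\infty}\!\frac{\dd\tau}{x+\kappa^2},
\end{equation}
with $\tau_\infty$ the total conformal time of this background. This extends the solvable case of Refs.~\cite{Sarangi,Tracking} to backgrounds with kination. We have not treated the longitudinal mode here, since it mixes with the radiation.

The $k^2$ law, in contrast, depends on the field geometry. Set $K=\rho=0$, and replace the curvature radius $\sqrt6\Mp$ by $\sqrt6\Mp/\mu$, with $0<\mu<2$. The background~(\ref{sol}) is unchanged, the transverse mass becomes $m^2=-\mu^2a^{-6}$, and the vacuum mode contains $H^{(2)}_{\mu/2}(\kappa\tau)$. For $\kappa\tau\ll1$ it has
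\begin{equation}
|v_\perp/a|\simeq\frac{\Gamma(\mu/2)}{2\sqrt{2\pi}}\Big(\frac4\kappa\Big)^{\mu/2}a^{-\mu}.
\end{equation}
As $\kappa\to0$, this continues into the exact homogeneous solution $e^{-\mu s}$, which goes from $2^{\mu/3}a^{-\mu}$ at early times to 1 at late times. Hence
\begin{equation}
T_\perp\simeq\frac{2^{4\mu/3}\,\Gamma(\mu/2)^2}{4\pi}\,\kappa^{3-\mu}\qquad(\kappa\to0).
\end{equation}
For the Weyl invariant value $\mu=1$ this reproduces~(\ref{limperp}), which is an independent check of the closed form. Within this family, the exponent of the cutoff measures the curvature of field space.

\section{Conclusions}

We have computed the scalar spectrum of Weyl invariant inflation across the smooth transition from kination, including the turning of the trajectory and all Goldstone modes. The result~(\ref{main}) depends on one scale, $k_c$, and one weight, $w$. Its transverse part is known in closed form and replaces the $k^3$ cutoff by a $k^2$ one. For an inflaton released near the conformal point, Eq.~(\ref{consistency}) relates the shape of the cutoff to $n_s$ and $r$.

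These results hold in linear perturbation theory and at leading order in slow roll. They also assume the state~(\ref{vac}). Other states lead to other tails, and plane wave data imposed at the transition can give $k^2$ even for a single field~\cite{Dineen}. The tilt at the CMB pivot is essentially unchanged, so the mechanism does not address the preference of recent data combinations for a larger $n_s$~\cite{Balkenhol}. We have made no fit to the CMB, and cosmic variance will limit how well $w$ can be measured. Equation~(\ref{main}) provides the template for such a fit.

\section*{Appendix: The transfer functions at large momenta}

Equation~(\ref{x}) gives $x=2\tau+2\tau^4+{\cal O}(\tau^7)$ at early times. At late times it gives $x=\eta^{-2}+{\cal O}(\eta^4)$, where $\eta=\tau_\infty-\tau$. Both potentials~(\ref{V}) therefore have the form
\begin{equation}
{\cal V}={\cal V}_0+u\tau+{\cal O}(\tau^4),\qquad {\cal V}=2\eta^{-2}+{\cal O}(\eta^4),
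\end{equation}
and these expansions may be differentiated. For the transverse modes ${\cal V}_0=0$ and $u=4$. For the longitudinal mode ${\cal V}_0=-1/(4\tau^2)$ and $u=-63/2$. We split the time interval at $\tau=\delta$ and at $\eta=\delta$, with $\delta=\kappa^{-2/3}$.

In the middle region $\kappa\tau$ and $\kappa\eta$ both exceed $\kappa^{1/3}$. A WKB expansion of sufficiently high finite order~\cite{Olver} then approximates a normalized solution $v_+$ with relative error ${\cal O}(\kappa^{-5})$. To this accuracy, $|v_+|$ and $v_+'/v_+$ depend only on ${\cal V}$ and its derivatives at the same time. We fix the phase so that $v_+=e^{-i\kappa\tau}[1+{\cal O}(\kappa^{-1})]/\sqrt{2\kappa}$ at $\tau_\infty/2$.

At $\eta=\delta$, these local data differ from those of the Bunch--Davies mode by a relative amount ${\cal O}(\delta^4/\kappa^2)$. The remaining evolution changes the mode by ${\cal O}(\delta^5/\kappa)$. Both are smaller than $\kappa^{-4}$, so
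\begin{equation}
\sqrt{2\kappa^3}\,\lim v_+/a=i\,e^{-i\kappa\tau_\infty+i\theta}\big[1+{\cal O}(\kappa^{-4})\big],
\label{late}
\end{equation}
with a real $\theta={\cal O}(\kappa^{-1})$.

In the early region, let $v_0$ be the mode~(\ref{vac}), which solves the equation with potential ${\cal V}_0$. Let $h={\cal V}-{\cal V}_0$, and write $v=c_1v_0+c_2v_0^*$. Variation of constants gives $c_1'=ihv_0^*v$ and $c_2'=-ihv_0v$. Since $|v_0|^2\le1/(2\kappa)$, the expansion parameter is $\int_0^\delta|h||v_0|^2\dd\tau={\cal O}(\kappa^{-7/3})$. The second Born term and the ${\cal O}(\tau^4)$ part of $h$ are both ${\cal O}(\kappa^{-13/3})$. To that accuracy, at $\tau=\delta$,
\begin{equation}
\frac{c_2}{c_1}\Big|_{\rm vacuum}=-iu\int_0^\delta\tau v_0^2\,\dd\tau,\qquad
\frac{c_2}{c_1}\Big|_{v_+}=iu\int_\delta^{\delta-i\infty}\!\tau v_0^2\,\dd\tau .
\end{equation}
The second expression is the first order solution for which $c_2v_0^*$ contains only positive frequencies, as the WKB form requires. Taking the difference, the vacuum mode equals $v_++\beta v_+^*$ up to a phase and ${\cal O}(\kappa^{-4})$, where
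\begin{equation}
\beta=-iu\int_0^{-i\infty}\tau v_0^2\,\dd\tau .
\end{equation}
On the ray $\tau=-i\sigma$ one has $v_0^2=e^{-2\kappa\sigma}/(2\kappa)$ in the transverse case and $v_0^2=(\sigma/\pi)K_0^2(\kappa\sigma)$ in the longitudinal one. With $\int_0^\infty\sigma^2K_0^2(\sigma)\,\dd\sigma=\pi^2/32$, we find
\begin{equation}
\beta_\perp=\frac{i}{2\kappa^3},\qquad \beta_\parallel=-\frac{63\pi i}{64\kappa^3}.
\end{equation}
By~(\ref{late}), $T=1+2\,{\rm Im}\beta\,\sin2\kappa\tau_\infty+{\cal O}(\kappa^{-4})$. In the longitudinal case this is~(\ref{limpar}). In the transverse case it agrees with the expansion~(\ref{limperp}) of the exact solution.

\end{document}
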